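\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\asdim}{\operatorname{asdim}}
\newcommand{\andim}{\dim_{\mathrm{AN}}}
\newcommand{\wt}{\operatorname{wt}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[A one-relator group of infinite Assouad--Nagata dimension]
{A one-relator group of infinite Assouad--Nagata dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F69, 20F65; Secondary 20F05, 54F45}

\begin{abstract}
We show that the Baumslag--Gersten group, a one-relator group of asymptotic dimension $2$, has infinite Assouad--Nagata dimension. In every dimension $n$ its control function at scale $r$ is at least a tower of exponentials of height $\log_2r-O(1)$, and for $n\ge7$ this is sharp up to a bounded change of the height. As applications, the group has no coarse embedding into a group of finite Assouad--Nagata dimension, and there is a closed aspherical $4$-manifold whose fundamental group has finite asymptotic dimension and infinite Assouad--Nagata dimension.
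\end{abstract}
\maketitle

\section{Introduction}

Finitely generated one-relator groups have finite asymptotic dimension by the work of Bell and Dranishnikov \cite{BD2} and Matsnev \cite{Ma}. Tselekidis \cite{Ts} proved Dranishnikov's conjecture that this dimension is at most $2$. These results do not say how large the covering sets have to be. For $C'(1/6)$ groups, Sledd \cite{Sl1} obtained the same bound with sets whose diameter is linear in the scale, that is, for the Assouad--Nagata dimension $\andim$. As far as we know, it has remained open whether one-relator groups have linear control in any dimension. We show that it can fail in all dimensions, and we determine the size of the failure for the Baumslag--Gersten group \cite{Ba}
$$G=\langle a,t\mid (tat^{-1})\,a\,(tat^{-1})^{-1}=a^2\rangle .$$

We put $b=tat^{-1}$ and give $G$ the word metric $d$ of the generators $a,b,t$. For a metric space $X$, let $D_n(X;r)$ be the infimum of the numbers $D$ such that $X$ has a covering by sets of diameter at most $D$ in which every set of diameter at most $r$ meets at most $n+1$ members. Let $T_0=1$ and $T_{k+1}=2^{T_k}$.

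\begin{thm}\label{main}
Let $n\ge0$ and $c=4+\lceil\log_2(n+1)\rceil$. Then
$$D_n(G;2^k)\ge T_{k-c}\quad\text{for all }k\ge c+2.$$
In particular, $\andim G=\infty$. If $n\ge7$, then also
$$D_n(G;2^k)\le T_{k+6}\quad\text{for all }k\ge0.$$
\end{thm}

For $2\le n\le6$ we prove only the lower bound.

\begin{cor}\label{emb}
If $G$ embeds coarsely into a finitely generated group $\Gamma$, then for no $n$ is $D_n(\Gamma;r)$ bounded by a finite iterate of the exponential function. In particular, $\andim\Gamma=\infty$.
\end{cor}

\begin{cor}\label{mfd}
There is a closed aspherical $4$-manifold $M$ such that $\asdim\pi_1(M)<\infty$ and $\andim\pi_1(M)=\infty$.
\end{cor}

A group of finite Assouad--Nagata dimension has finite-dimensional asymptotic cones and Hilbert compression exponent $1$; see \cite{Hi1,Gal}. Both consequences fail for $G$.

\begin{thm}\label{cones}
Every asymptotic cone of $G$ has infinite topological dimension. The Hilbert compression exponent of $G$ is at most $1/2$.
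\end{thm}

Finitely generated groups of finite asymptotic dimension without linear control were found by Nowak \cite{No} and by Brodskiy, Dydak and Lang \cite{BDL}; see also \cite{ADS,Hi1,Sl2}. Those examples are built from wreath products or from infinite presentations. Closest to our lower bound is the work of Higes \cite{Hi2} on invariant metrics of infinite Assouad--Nagata dimension on nilpotent groups such as $\Z$. As in \cite{BDL,Hi2}, we detect dimension by embedded cubes. Ours come from the distortion of $\langle a\rangle$ in $G$, which was studied by Gersten \cite{Ge} and Platonov \cite{Pl}. For the upper bound we extend a covering from block to block along the Bass--Serre tree and pay a factor of two for cutting the tree. Smirnov \cite{Sm} used this scheme for graph-manifolds. In his model the blocks are convex, whereas ours are highly distorted.

\section{Preliminaries}

A covering has \emph{$r$-multiplicity at most $m$} if every set of diameter at most $r$ meets at most $m$ of its members.

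\begin{dfn}[see \cite{LS}]
The \emph{asymptotic dimension} $\asdim X$ is the least $n$ such that $D_n(X;r)<\infty$ for all $r>0$. The \emph{Assouad--Nagata dimension} $\andim X$ is the least $n$ such that $D_n(X;r)\le Cr$ for some $C$ and all $r>0$.
\end{dfn}

\begin{lem}\label{leb}
Let $\varphi\colon\{0,\dots,N-1\}^{n+1}\to X$ be an injective map into a metric space which sends points at $\ell^\infty$-distance $1$ to points at distance at most $r$. Then every covering of $X$ of $r$-multiplicity at most $n+1$ has a member with at least $N$ points.
\end{lem}

\begin{proof}
Label each grid point by one member containing its image. Join two points if they have the same label and are at $\ell^\infty$-distance $1$. For each component of this graph, take the union of the closed unit cubes centered at its points. These closed sets cover $[-\frac12,N-\frac12]^{n+1}$.

If unit cubes from $m$ different components have a common point, then their centers are pairwise at distance $1$, so they have different labels. Hence $m\le n+1$. By the Lebesgue covering theorem, one of the closed sets meets two opposite faces. The corresponding component has at least $N$ points.
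\end{proof}

The Baumslag--Solitar group $B=\langle a,b\mid bab^{-1}=a^2\rangle$ is the set $\Z[1/2]\times\Z$ with
$$(x,h)(x',h')=(x+2^hx',\,h+h'),\qquad a=(1,0),\quad b=(0,1).$$
We call $h$ the \emph{height}. Let $\rho$ be the word metric of $a,b$ on $B$. The $i$-th step of a path starting at $(x,h)$ either changes the height by $1$, or changes the first coordinate by $\pm2^j$ with $|j-h|<i$. Therefore $\rho((x,h),(x',h'))\le s$, for an integer $s$, implies
\begin{equation}\label{near}
|h-h'|\le s,\qquad |x-x'|\le2^{h+s},\qquad x-x'\in2^{h-s}\Z .
\end{equation}
If $gag^{-1}=a^N$, then
\begin{equation}\label{horner}
a^{\varepsilon_0+\varepsilon_1N+\dots+\varepsilon_nN^n}
=a^{\varepsilon_0}g\,a^{\varepsilon_1}g\cdots g\,a^{\varepsilon_n}g^{-n}.
\end{equation}
With $g=b$ this gives $\rho(1,a^m)\le3\log_2|m|+1$ for $m\ne0$. Suppose that $p\le h,h'\le q$, $x-x'\in2^p\Z$ and $|x-x'|\le2^q$. Going down to height $p$, multiplying by a power of $a$ and going up again, we get
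\begin{equation}\label{far}
\rho((x,h),(x',h'))\le5(q-p)+1 .
\end{equation}

\section{The group as a tree of blocks}

\subsection{Blocks and lines}
The group $G$ is the HNN extension of $B$ with the relation $tat^{-1}=b$. We call the cosets $gB$ \emph{blocks} and transfer $\rho$ to them by left translations, so that $d\le\rho$ on each block. The cosets $g\langle a\rangle$ and $g\langle b\rangle$ are called \emph{$a$-lines} and \emph{$b$-lines}. A \emph{segment} is a finite set of consecutive points of a line.

The blocks are the vertices of the Bass--Serre tree $\mathcal T$. Since $gb^mt=gta^m$, the $t$-edges of the Cayley graph between the adjacent blocks $gB$ and $gtB$ match the line $g\langle b\rangle$ with the line $gt\langle a\rangle$, preserving the order. The map $G\to\mathcal T$ is $1$-Lipschitz.

A path which leaves a block and comes back must return over the same edge of $\mathcal T$. Hence every word representing an element of $B$ is a product of subwords, which we call its \emph{factors}, of the following kinds:
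\begin{itemize}
\item a letter $a^{\pm1}$ or $b^{\pm1}$;
\item $tut^{-1}$, where $u$ represents $a^m$, so that the factor represents $b^m$;
\item $t^{-1}ut$, where $u$ represents $b^m$, so that the factor represents $a^m$.
\end{itemize}

\subsection{Distortion of the blocks}
Write $|g|=d(1,g)$. For an integer $r\ge1$ put
$$E(r)=\max\{|m| : |a^m|\le r\text{ or }|b^m|\le r\}.$$
This function is nondecreasing, $E(1)=1$ and $E(r)\ge r$. Estimates of the following kind are due to Gersten \cite{Ge} and Platonov \cite{Pl}. We give a proof to fix the constants.

\begin{lem}\label{dist}
For all $k\ge0$ we have $|b^{T_k}|\le2^{k+2}-3$ and $13E(2^k)^3\le T_{k+3}$.
\end{lem}

\begin{proof}
The first inequality follows by induction from $b^{T_{k+1}}=t\,b^{T_k}ab^{-T_k}\,t^{-1}$.

For the second, let $s<r\le2s$, and let a word $w$ of length at most $r$ represent $a^m$ or $b^m$. It has at most $2s$ factors, and their exponents are at most $E(r-1)$ in absolute value. If $w$ represents $b^m$, then $|m|\le2sE(r-1)$.

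If $w$ represents $a^m$, then $m=\sum2^{h_i}m_i$. Here $a^{m_i}$ runs over the factors which are powers of $a$, and $h_i$ is the sum of the exponents of the $b$-factors preceding $a^{m_i}$. The exponents of the $b$-factors following it add up to $-h_i$. One of these two parts of $w$ has length at most $s$, so $|h_i|\le sE(s)$.

In both cases $|m|\le2s\,2^{sE(s)}E(r-1)$, so this number bounds $E(r)$. Using this for $r=s+1,\dots,2s$, together with $s\le E(s)$, we obtain
$$E(2s)\le\bigl(2s\,2^{sE(s)}\bigr)^sE(s)\le2^{3E(s)^3}.$$
Thus $u_k=13E(2^k)^3$ satisfies $u_{k+1}\le13\cdot2^{9E(2^k)^3}\le2^{u_k}$. Finally, $u_0=13\le T_3$.
\end{proof}

\begin{lem}\label{path}
Let $d(z,y)\le R$ for an integer $R\ge1$, and let $B_0,\dots,B_m$ be the geodesic in $\mathcal T$ from the block of $z$ to the block of $y$. Then $m\le R$, and there are points $e_i,f_i\in B_i$ such that $e_0=z$, $f_m=y$, the points $f_{i-1}$ and $e_i$ are joined by a $t$-edge, and $\rho(e_i,f_i)\le RE(R)$.
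\end{lem}

\begin{proof}
A geodesic from $z$ to $y$ contains a $t$-edge over each edge $B_{i-1}B_i$. Choose one and call it $f_{i-1}e_i$. Then $e_i^{-1}f_i\in B$ is represented by a word of length at most $R$. This word has at most $R$ factors, each with exponent at most $E(R)$ in absolute value.
\end{proof}

\section{Partitions of blocks and of subtrees}

We first cut a block into bricks. Next we show how a subdivision of one line extends to the whole block: it is pulled back to a collar of the line, and bricks are used outside the collar. The resulting subdivisions of the other lines may be finer than the given one, but only by a fixed factor. We can therefore repeat the extension through a prescribed number of generations of $\mathcal T$. The main point, Proposition~\ref{sub}, is that a small set of $G$ retracts through the successive collars into a small subset of one block.

\subsection{Bricks}\label{bricks}
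Fix integers $H\ge W\ge1$. For an interval $J=\{p,\dots,q\}\subset\Z$, the \emph{slab} of $J$ is the set $\{(x,h)\in B: h\in J\}$. Two points $(x,h)$ and $(x',h')$ of the slab belong to the same \emph{brick} if $x-x'\in2^{p-W}\Z$ and $x,x'$ lie in the same interval
$$\bigl[(i-\tfrac12)2^{q+H},\,(i+\tfrac12)2^{q+H}\bigr),\qquad i\in\Z .$$
The following properties come from the definition, \eqref{near} and \eqref{far}.
\begin{enumerate}
\item[(B1)] A set of $\rho$-diameter at most $W$ meets at most two bricks of a slab. If $B$ is partitioned into slabs with $|J|\ge W$, such a set meets at most two slabs.
\item[(B2)] A $b$-line meets a slab in a segment of $|J|$ points lying in one brick. The bricks cut each $a$-line of the slab into segments of at least $2^H$ points.
\item[(B3)] If $|J|\le2H$, each brick has $\rho$-diameter at most $20H$.
\end{enumerate}

We call a partition of a block into \emph{cells} \emph{$\ell$-regular} if
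\begin{itemize}
\item every set of $\rho$-diameter at most $W$ meets at most four cells, and
\item every line of the block is a disjoint union of segments, each of which has at least $\ell$ points and lies in one cell.
\end{itemize}
After subdividing, we may assume that these segments have at most $2\ell$ points. The bricks of a partition into slabs with $|J|=H$ form an $H$-regular partition, which we call \emph{standard}.

\subsection{Extension from a line}

\begin{lem}\label{ext}
Let $\ell$ be a power of $2$ with $4^W\le\ell\le H$. Let $g\in\{a,b\}$, and let the line $L=\langle g\rangle$ be divided into segments having between $\ell$ and $2\ell$ points. Then there are a set $C$ with $L\subset C\subset B$, a retraction $\pi\colon C\to L$ and a $2^{-W}\ell$-regular partition of $B$ with the following properties.
\begin{enumerate}
\item The cells are the sets $\pi^{-1}(\sigma)$, where $\sigma$ is one of the given segments, and bricks of $\rho$-diameter at most $20H$ lying outside $C$.
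\item $\rho(y,\pi(y))\le20H$ for all $y\in C$.
\item Let $e\in L$, $\rho(e,f)\le\Lambda$, and $y=fa^s$ or $y=fb^s$, where $\Lambda$ and $s$ are integers with $\Lambda+|s|\le W$. Then $y\in C$, and $\pi(y)=eg^{s'}$ with $|s'|\le2^\Lambda(|s|+1)$.
\end{enumerate}
\end{lem}

We call $C$ the \emph{collar}. It is essential that the bound in (3) is linear in $|s|$. The bound that \eqref{near} gives in terms of $\rho(e,y)$ is exponential.

\begin{proof}
Note that $H\ge4^W\ge2W+2$.

\emph{The case $g=b$.} The given segments are intervals $J$ of heights, with $W\le\ell\le|J|\le2H$. Take as cells the bricks of the corresponding slabs. Let $C$ be the union of the bricks which meet $L$, and put $\pi(x,h)=(0,h)$. Regularity and properties (1) and (2) follow from (B1)--(B3).

In (3), let $y=(x,h)$ with $h\in J=\{p,\dots,q\}$. Since $\rho(y,e)\le W$, \eqref{near} gives $x\in2^{p-W}\Z$ and $|x|\le2^{q+W}<2^{q+H-1}$. So $y\in C$. The heights of $e$ and $y$ differ by at most $\Lambda+|s|\le2^\Lambda(|s|+1)$.

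\emph{The case $g=a$.} Divide $\Z$ into intervals of $H$ points, one of which is $J_0=\{p,\dots,W\}$, where $p=W-H+1<-W$. Put
$$C=\{(x,h): h\in J_0,\ x\in2^{p-W}\Z\},\qquad \pi(x,h)=(\lfloor x\rfloor,0).$$
The set $C$ is a union of bricks and also a union of $a$-lines. Take as cells the sets $\pi^{-1}(\sigma)$ and all bricks outside $C$. Then (1) holds, and \eqref{far} gives $\rho(y,\pi(y))\le5(2W-p)+1\le20H$.

Let $K$ have $\rho$-diameter at most $W$. By \eqref{near}, its part in the slab of $J_0$ is either disjoint from $C$ or contained in $C$. In the second case the values of $\lfloor x\rfloor$ on this part differ by at most $4^W\le\ell$, so the part meets at most two cells. Together with (B1), this shows that $K$ meets at most four cells.

A $b$-line meets each slab in $H$ points lying in one cell. The $a$-lines outside $C$ are covered by (B2). On an $a$-line in $C$, the first coordinate runs through a progression of step at most $2^W$, and $\pi^{-1}(\sigma)$ is cut out by a half-open real interval of length at least $\ell$. This interval contains at least $2^{-W}\ell$ points of the line. Hence the partition is $2^{-W}\ell$-regular.

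In (3), write $e=(m,0)$, $f=(m+\xi,\eta)$ and $y=(x,h)$. By \eqref{near} we have $|h|\le W$ and $x\in2^{-W}\Z$, so $y\in C$. We also have $|\eta|\le\Lambda$ and $|\xi|\le2^\Lambda$. If $y=fb^s$, then $x-m=\xi$, and if $y=fa^s$, then $x-m=\xi+2^\eta s$. In both cases $|x-m|$ is at most the integer $2^\Lambda(|s|+1)$, and therefore so is $|\lfloor x\rfloor-m|$.
\end{proof}

\subsection{Partitions of subtrees}
Fix an integer $r\ge1$ and put
\begin{equation}\label{par}
\Lambda=2rE(2r),\qquad W=2^{8r\Lambda},\qquad H=2^{4rW}.
\end{equation}
Choose a root of $\mathcal T$. For a block $V$, let $Y_V$ be the union of $V$ and all its descendants at distance less than $2r$ from $V$ in $\mathcal T$.

\begin{prop}\label{sub}
There is a partition $\mathcal P_V$ of $Y_V$ into sets of diameter at most $104\,rH$ with the following property. Let $B_0\subset Y_V$ be a block and $z\in B_0$. Let $K\subset Y_V$ consist of points which lie in $B_0$ or its descendants and are at distance at most $2r$ from $z$. Then $K$ meets at most four members of $\mathcal P_V$.
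\end{prop}

\begin{proof}
Put $\ell_j=2^{-jW}H$. Then $4^W\le\ell_j\le H$ for $0\le j\le2r$. By induction on $j$ we give each block of the $j$-th generation below $V$ an $\ell_j$-regular partition into cells.

The block $V$ receives the standard partition. Let $B'$ be a block of generation $j+1$, and let $L\subset B'$ be the line matched with a line of the parent of $B'$. Divide the parent's line into segments of between $\ell_j$ and $2\ell_j$ points, each lying in one cell, and transfer these segments to $L$ along the $t$-edges. Translate $(B',L)$ to $(B,\langle a\rangle)$ or $(B,\langle b\rangle)$ and apply Lemma~\ref{ext}.

For $y$ in the collar of $B'$, let $P(y)$ be the point of the parent block joined to $\pi(y)$ by a $t$-edge. The map $P$ sends each collar cell into one cell of the parent, and $d(y,P(y))\le20H+1$. Starting from any point of $Y_V$, apply $P$ as long as it is defined. After fewer than $2r$ steps we arrive in a brick which is not part of a collar. Two points belong to the same member of $\mathcal P_V$ if they arrive in the same brick. Each cell lies in one member, and each member has diameter at most
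$$20H+4r(20H+1)\le104\,rH.$$

Now let $y\in K$, and take $B_i,e_i,f_i$ from Lemma~\ref{path} with $R=2r$. The path $B_0,\dots,B_m$ leads away from the root. So for $i\ge1$ the point $e_i$ lies on the line of $B_i$ matched with its parent. We claim that the iterates $y_i=P^{m-i}(y)$ are defined for $0\le i\le m$, and that
$$y_i=f_ia^{s_i}\quad\text{or}\quad y_i=f_ib^{s_i},\qquad\text{where }|s_i|+1\le2^{(\Lambda+1)(m-i)}.$$
For $i=m$ take $s_m=0$. Since $m\le2r$, the bound on $s_i$ implies
\begin{equation}\label{half}
\Lambda+|s_i|\le\Lambda+2^{4r\Lambda}\le W/2 .
\end{equation}
Suppose that the claim holds for some $i\ge1$. By Lemma~\ref{ext}(3), $y_i$ lies in the collar of $B_i$, and $\pi(y_i)$ is at most $2^\Lambda(|s_i|+1)$ steps from $e_i$ along the line. The point $y_{i-1}=P(y_i)$ is the same number of steps from $f_{i-1}$ along the matched line. This proves the claim.

By \eqref{half}, $\rho(z,y_0)\le W/2$. Hence the points $y_0$, for $y\in K$, form a subset of $B_0$ of $\rho$-diameter at most $W$, which meets at most four cells. Since $y$ and $y_0$ lie in the same member of $\mathcal P_V$, the set $K$ meets at most four members.
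\end{proof}

\section{Proof of Theorem~\ref{main}}

\subsection{The upper bound}
Let $r=2^k$. The \emph{depth} of a block, and of each of its points, is its distance from the root of $\mathcal T$. The $i$-th \emph{layer} consists of the points with depth in $[ir,(i+1)r)$. For a point $y$ of this layer, let $V(y)$ be the ancestor of its block at depth $\max\{i-1,0\}\,r$, so that $y\in Y_{V(y)}$. We put two points of $G$ into the same member if they lie in the same layer, have the same ancestor $V=V(y)$, and lie in the same member of $\mathcal P_V$.

A set of diameter at most $r$ meets at most two layers. Let $K$ be its nonempty intersection with the $i$-th layer, and let $B_0$ be the deepest common ancestor of the blocks which meet $K$. Either $B_0$ meets $K$, or it separates two points of $K$. In both cases some $z\in B_0$ is within distance $r$ of a point of $K$, and hence within $2r$ of all points of $K$. In particular, the depth of $B_0$ is at least $(i-1)r$. So all points of $K$ have the same ancestor $V$, and $B_0\subset Y_V$. By Proposition~\ref{sub}, $K$ meets at most four members. Our partition of $G$ therefore has $r$-multiplicity at most $8$, and $D_7(G;r)\le104\,rH$.

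Write $E=E(2r)$. Since $2r\le E$, \eqref{par} gives $W\le2^{4E^3}$. By Lemma~\ref{dist},
$$\log_2(104\,rH)\le12rW\le6E\,2^{4E^3}\le2^{13E^3}\le T_{k+5}.$$
Thus $D_n(G;2^k)\le D_7(G;2^k)\le T_{k+6}$ for $n\ge7$.

\subsection{The lower bound}

\begin{prop}\label{low}
Let $n,j\ge0$ and $r\ge(n+1)2^{j+3}$. Every covering of $G$ of $r$-multiplicity at most $n+1$ has a member with at least $T_{j+1}$ points.
\end{prop}

\begin{proof}
Put $g=b^{T_j}$ and $N=T_{j+1}$, so that $gag^{-1}=a^N$. The map
$$\varphi(x_0,\dots,x_n)=a^{x_0+x_1N+\dots+x_nN^n}$$
is injective on $\{0,\dots,N-1\}^{n+1}$. If $\|x-y\|_\infty\le1$, then \eqref{horner} and Lemma~\ref{dist} give
$$d(\varphi(x),\varphi(y))\le n+1+2n|g|\le(n+1)2^{j+3}.$$
Now apply Lemma~\ref{leb}.
\end{proof}

Let $k\ge c+2$ and $j=k-c+1$. Then $j\ge3$ and $(n+1)2^{j+3}\le2^k$. A subset of $G$ of diameter at most $D$ has at most $8^D$ points. Proposition~\ref{low} therefore gives
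$$D_n(G;2^k)\ge T_j/3\ge T_{j-1}=T_{k-c}.$$
This finishes the proof of Theorem~\ref{main}.

\begin{rem}
The lower bound also holds for Higman's group \cite{Hg}
$$\langle a_i,\ i\in\Z/4\mid a_{i+1}a_ia_{i+1}^{-1}=a_i^2\rangle.$$
Its generators have infinite order, and $|a_i^{T_j}|\le2^{j+1}-1$ by induction. So the proof of Proposition~\ref{low} applies with $a=a_0$ and $b=a_1$.
\end{rem}

\section{Applications}

\subsection{Embeddings and graphs of groups}

\begin{proof}[Proof of Corollary~\ref{emb}]
A coarse embedding $G\to\Gamma$ is $\lambda$-Lipschitz and has fibers of at most $\mu$ points, for some $\lambda$ and $\mu$. A covering of $\Gamma$ of $\lambda r$-multiplicity at most $n+1$ pulls back to a covering of $G$ of $r$-multiplicity at most $n+1$. For $r=(n+1)2^{j+3}$, Proposition~\ref{low} shows that the covering of $\Gamma$ has a member with at least $T_{j+1}/\mu$ points. Balls in $\Gamma$ grow at most exponentially, so there is $\varepsilon>0$ such that
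$$D_n\bigl(\Gamma;\lambda(n+1)2^{j+3}\bigr)\ge\varepsilon T_j$$
for all large $j$.
\end{proof}

The standard partition of section~\ref{bricks} with $H=W$ shows that $\andim B\le3$. Thus an HNN extension of a group of finite Assouad--Nagata dimension along infinite cyclic subgroups can have infinite Assouad--Nagata dimension. The theorem of Bell and Dranishnikov \cite{BD1}, that a finite graph of finitely generated groups of finite asymptotic dimension has a fundamental group of finite asymptotic dimension, therefore has no version with linear control. This point was raised in \cite{Sm}.

\begin{proof}[Proof of Corollary~\ref{mfd}]
The relator of $G$ is not a proper power, so the presentation complex is aspherical. Thicken it to a compact $4$-dimensional handlebody $N$, and choose a flag triangulation of $\partial N$ with vertices $v_1,\dots,v_p$. Let $\widetilde W$ be the right-angled Coxeter group of the lifted triangulation of $\partial\widetilde N$, and put $\Gamma=\widetilde W\rtimes G$. By the reflection group trick of Davis \cite[Section~11.1]{Da}, the kernel of the natural map $\Gamma\to(\Z/2)^p$ is the fundamental group of a closed aspherical $4$-manifold $M$. It contains $G$, so $\andim\pi_1(M)=\infty$ by Corollary~\ref{emb}.

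The group $\Gamma$ is obtained from $G$ by adding involutions $s_1,\dots,s_p$. For each edge $v_iv_j$ with $i<j$ there is one further relation, saying that $s_j$ commutes with a conjugate of $s_i$ by an element of $G$. Adding the involutions one at a time gives groups $G=\Gamma_0,\dots,\Gamma_p=\Gamma$ with
$$\Gamma_j=\Gamma_{j-1}*_{A_j}(A_j\times\Z/2),$$
where $A_j$ is a finitely generated subgroup of $\Gamma_{j-1}$. By \cite{BD1} and induction, $\asdim\Gamma<\infty$.
\end{proof}

For comparison, fundamental groups of closed $3$-dimensional graph-manifolds have Assouad--Nagata dimension $3$ \cite{HS}.

\subsection{Asymptotic cones and compression}
The \emph{Hilbert compression exponent} of $G$ is the supremum of those $\alpha$ for which there are $\varepsilon>0$ and a Lipschitz map $f$ from $G$ to a Hilbert space with $\|f(x)-f(y)\|\ge\varepsilon\,d(x,y)^\alpha$ for all $x\ne y$.

For $x\in\Z[1/2]$, let $\wt(x)$ be the least number of terms $\pm2^j$, $j\in\Z$, with sum $x$. This function is subadditive and is invariant under multiplication by $\pm2^j$. By Reitwiesner's theorem \cite{Re}, an expansion whose exponents differ pairwise by at least $2$ has the least possible number of terms. The next lemma is a simple form of the encoding by power circuits in \cite{MUW}.

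\begin{lem}\label{weight}
For $(x,h)\in B$ we have $\wt(x)+\wt(h)\le|(x,h)|$.
\end{lem}

\begin{proof}
We use induction on the length of a word representing $(x,h)$. The left side is subadditive under multiplication in $B$, so it is enough to consider one factor. For a letter the claim is clear. A factor $t^{\pm1}ut^{\mp1}$ and the shorter word $u$ represent $(m,0)$ and $(0,m)$ in some order, so the left side is the same for both.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cones}]
For a finite set $A$ of nonnegative integers put $F(A)=a^{\sum_{j\in A}4^j}$. By Lemma~\ref{weight} and Reitwiesner's theorem,
\begin{equation}\label{ham}
d(F(A),F(A'))\ge|A\mathbin{\triangle}A'| .
\end{equation}
If $A=\{p,\dots,p+s-1\}$ with $0\le p\le N$, then $F(A)=b^{2p}(ab^2)^sb^{-2s}b^{-2p}$. Since $|b^m|\le3\log_2m+3$ for $m\ge1$, we get
\begin{equation}\label{run}
|F(A)|\le5s+6\log_2(2N)+6 .
\end{equation}

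Fix $q\ge1$. For $x\in\{0,\dots,L\}^q$ let $A(x)=\bigcup_{i=0}^{q-1}\{iL,\dots,iL+x_i-1\}$. By \eqref{ham} and \eqref{run},
$$\|x-y\|_1\le d\bigl(F(A(x)),F(A(y))\bigr)\le5\|x-y\|_1+6q\log_2(2qL)+6q .$$
Given an asymptotic cone of $G$, let $L$ run through the integer parts of its scaling factors. In the limit we obtain a bi-Lipschitz embedding of $[0,1]^q$ into the cone. As $q$ is arbitrary, the cone is infinite-dimensional.

Now let $f$ be a $1$-Lipschitz map from $G$ to a Hilbert space, and restrict $f\circ F$ to the cube of all subsets of $\{0,\dots,N-1\}$. By \eqref{run}, the images of adjacent vertices are at distance at most $6\log_2(2N)+11$. By Enflo's inequality \cite{En}, the images of some two antipodal vertices are at distance at most $\sqrt N\,(6\log_2(2N)+11)$. By \eqref{ham}, the corresponding points of $G$ are at distance at least $N$. Letting $N\to\infty$ gives $\alpha\le1/2$.
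\end{proof}

Since $\asdim G=2$ by \cite{Ts}, we expect that the restriction $n\ge7$ in Theorem~\ref{main} can be removed.

\begin{conj}
There is a constant $C$ such that $D_2(G;2^k)\le T_{k+C}$ for all $k$.
\end{conj}

\end{document}
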